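# The Murai–Novik lower bound theorem by counting components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murai and Novik proved a sharp lower bound on the number of interior edges of a normal pseudomanifold with boundary, in terms of its interior vertices and relative Betti numbers. We give a short, self-contained proof, including the statement about equality. It uses neither rigidity theory nor commutative algebra. The main step estimates how an edge contraction changes the expected number of components of a random induced subgraph. We also give a direct proof of their companion theorem on higher-dimensional faces, using only textbook facts about face rings.

## 1. Introduction

A *normal pseudomanifold* of dimension $d$ is a pure $d$-dimensional finite simplicial complex $\Delta$ such that every $(d-1)$-face (*ridge*) lies in at most two facets, and every nonempty face of dimension at most $d-2$ has a connected link. It need not be connected. Its boundary $\partial\Delta$ is generated by the ridges lying in exactly one facet, and is void if there are none. Faces outside $\partial\Delta$ are *interior*.

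Throughout, $f_i$ is the number of interior $i$-faces. Thus $f_{-1}=1$ if $\Delta$ is closed, and $f_{-1}=0$ otherwise. Put
$$\sum_i h_it^i=\sum_i f_{i-1}t^i(1-t)^{d+1-i},\qquad g_i=h_i-h_{i-1}.$$
Let $b_i$ and $\tilde b_i$ be the ordinary and reduced Betti numbers of the pair $(\Delta,\partial\Delta)$ over a field $\mathbb F$. Then
$$g_2=f_1-(d+1)f_0+\tbinom{d+2}{2}f_{-1},\qquad \tilde b_1=b_1,\qquad \tilde b_0=b_0-f_{-1}.\tag{1}$$

*Stacking* on a facet replaces it by the cone over its boundary from a new vertex. This is the connected sum with the boundary of a simplex. A *stacked sphere* is obtained from the boundary of a simplex by stackings.

The main theorem of Murai and Novik [MN, Theorem 1.3] is contained in the following statement.

**Theorem A.** *Let $\Delta$ be a normal pseudomanifold of dimension $d\ge3$, with or without boundary. Then*
$$g_2\ \ge\ \binom{d+2}{2}\,(\tilde b_1-\tilde b_0).$$
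*Suppose equality holds. Then the link of every interior vertex is a stacked sphere. The link of every boundary vertex $v$ is obtained by stackings from a complex $B_v$ whose vertices all lie in $\operatorname{lk}_{\partial\Delta}(v)$. If $\Delta$ is an $\mathbb F$-homology manifold, then $B_v$ is an $\mathbb F$-homology ball without interior vertices.*

Their second theorem [MN, Theorem 1.5] concerns higher faces. Its terms are recalled in Section 4.

**Theorem B.** *Let $\Delta$ be a $d$-dimensional $\mathbb F$-homology manifold, with or without boundary, whose vertex links have the weak Lefschetz property. Then for $1\le r\le(d+1)/2$,*
$$g_r\ \ge\ \binom{d+2}{r}\sum_{j=1}^r(-1)^{r-j}\,\tilde b_{j-1}.$$
*If equality holds for some $r\le d/2$, then the link of every interior vertex is an $(r-1)$-stacked homology sphere.*

### Previous proofs

For closed manifolds, the inequality of Theorem A was conjectured by Kalai [K]. Novik and Swartz [NS] proved it for closed orientable homology manifolds, and Murai [M] for closed normal pseudomanifolds.

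The only proofs of the two Murai–Novik theorems in full generality that I know are those of [MN]. They average the Morse inequalities over all vertex orders and then bound the Betti numbers of induced subcomplexes of the links. For Theorem A, that bound uses:

- Fogelsanger's rigidity theorem [F];
- a relative version of Hochster's formula;
- estimates for graded Betti numbers of Stanley–Reisner modules.

The equality case also uses Alexander duality and Murai's characterization of stacked spheres.

Elementary arguments cover some special cases. Burton, Datta, Singh and Spreer [BDSS] proved the required local bound for links that are $2$-spheres. Codenotti, Santos and Spreer [CSS] bound the same quantity by adding vertices one at a time. This gives the required constant when each vertex after an initial facet has $d$ earlier neighbours, but such an order need not exist.

### What is new

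Sections 2 and 3 prove Theorem A from the definitions and quote no theorem. The new ingredient is the contraction inequality of Lemma 1(b). With a short induction it gives Proposition 2, which replaces all the tools listed above. The argument treats closed and bounded pseudomanifolds together, and extends the equality statement of [MN] from homology manifolds to all normal pseudomanifolds.

Several ideas are borrowed. The Morse inequality for a vertex order goes back to Brehm and Kühnel [BK], and averaging it is due to Bagchi and Datta [BD]. Lemma 1(b) is an analogue of Whiteley's vertex splitting lemma [W]. Contracting an edge and passing to a minimal subchain is Fogelsanger's idea [F]; see also [CJT]. Working relative to a set of roots lets us use one subchain instead of his decomposition.

Section 4 is independent of Sections 2 and 3. It proves Theorem B without vertex orders or estimates for graded Betti numbers. Its tool is Adiprasito's partition complex combined with a Koszul complex, as in Adiprasito and Yashfe [AY]. My contribution there is the application to Theorem B and the treatment of equality.

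## 2. Components of a random induced subgraph

Fix $d\ge3$ and $0<p<1$, and put $q=1-p$. Let $G$ be a finite simple graph with vertex set $V$, and let $R\subseteq V$ be a set of *roots*. Form $W\subseteq V$ by keeping each vertex, root or not, independently with probability $p$. Call a component of the induced graph $G[W]$ *free* if it contains no root. Define
$$\varphi(G,R)=\mathbb E\,[\text{number of free components of }G[W]].$$

**Lemma 1.**

(a) *If $R\subseteq R'\subseteq V$, then $\varphi(G,R)\le\varphi(G[R'],R)+\varphi(G,R')$.*

(b) *Let $u\notin R$ and $v\in R$ be adjacent vertices with at least $d-1$ common neighbours. Let $G/uv$ be obtained by contracting $u$ into $v$. Then $\varphi(G,R)\le\varphi(G/uv,R)+pq^d$.*

*Proof.* (a) A component of $G[W]$ that misses $R$ either misses $R'$, or contains a component of $G[W\cap R']$ that misses $R$.

(b) Condition on $W_0=W\setminus\{u,v\}$. Let $A$ and $B$ be the sets of free components of $G[W_0]$ adjacent to $u$ and to $v$, respectively. Put $\varepsilon=0$ if $u$ is adjacent to a non-free component of $G[W_0]$, and $\varepsilon=1$ otherwise.

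In $G$, adding only $u$ to $W_0$ changes the number of free components by $\varepsilon-|A|$. Adding only $v$ changes it by $-|B|$, and adding both changes it by $-|A\cup B|$. In $G/uv$, adding $v$ changes it by $-|A\cup B|$. The two conditional expectations therefore differ by
$$pq(\varepsilon-|A|-|B|)-p^2|A\cup B|+p|A\cup B|\;=\;pq\,(\varepsilon-|A\cap B|).$$
This is always at most $pq$. It is at most $0$ if $W_0$ contains a common neighbour of $u$ and $v$, because the component of that neighbour is either non-free or belongs to $A\cap B$. The probability that $W_0$ contains no common neighbour is at most $q^{d-1}$. ∎

In this section a *chain* is a finite family of sets of one size. Chains are added modulo $2$, and $\partial$ is the usual boundary operator modulo $2$. We use the following observation.

$(\ast)$ *A nonzero chain of $k$-sets with zero boundary, where $k\geq1$, has at least $k+1$ vertices. If it has exactly $k+1$, it is the boundary of its vertex set.*

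Indeed, a single $k$-set has nonzero boundary, and any two $k$-subsets of a $(k+1)$-set share a $(k-1)$-set that lies in no third.

Let $z$ be a chain of $d$-sets, which we call *facets*. Call $(G,R,z)$ *admissible* if:

1. every facet is a clique of $G$, and every non-root vertex lies in a facet;
2. every member of $\partial z$ is contained in $R$;
3. no nonempty subfamily of $z$ has zero boundary.

Condition 3 says that distinct subfamilies of $z$ have distinct boundaries. Enlarging $R$ preserves admissibility.

**Proposition 2.** *Let $(G,R,z)$ be admissible, and let $m=|V\setminus R|$.*

(i) *We have $\varphi(G,R)\le m\,pq^d$.*

(ii) *If equality holds for all $p\in(0,1)$, then $z$ is obtained by $m$ stackings from a chain whose facets are all contained in $R$.*

*Proof of (i).* We use induction on $m$. The case $m=0$ is trivial, so let $m>0$. It suffices to find $R'\supsetneq R$ with
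$$\varphi(G[R'],R)\le|R'\setminus R|\,pq^d,\tag{2}$$
since Lemma 1(a) and the induction hypothesis for $(G,R',z)$ then finish the proof.

*Contracting an edge.* Discard all facets contained in $R$. This preserves admissibility and leaves $z\ne0$, so $\partial z\ne0$. Choose a facet $F$ containing a member of $\partial z$. It has exactly one non-root vertex $u$. Choose another vertex $v\in F$.

Let $\pi$ be the chain map that replaces $u$ by $v$ and sends sets containing both to $0$. By condition 2, $\partial\pi z=\pi\partial z=\partial z$. Choose an inclusion-minimal $y\subseteq z$ with
$$\partial\pi y=\partial z.$$
By minimality, no nonempty $y'\subseteq y$ has $\partial\pi y'=0$. Hence no facet of $y$ contains both $u$ and $v$, distinct facets of $y$ have distinct images, and $\pi y$ satisfies condition 3.

Let $R'$ consist of $R$, the vertex $u$, and the vertices of $y$. Put $H=G[R']$. Then $(H/uv,R,\pi y)$ is admissible, so by induction
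$$\varphi(H/uv,R)\le(|R'\setminus R|-1)\,pq^d.$$
By Lemma 1(b), inequality (2) follows once $u$ and $v$ have $d-1$ common neighbours in $R'$. The set $F\setminus\{u,v\}\subseteq R$ supplies $d-2$ of them.

*Finding one more common neighbour.* Let $w=z\setminus y$. Since $d\ge3$, some $(d-1)$-subset of $F$ contains $u$ and $v$. It is not in $\partial z$, so it lies in a second facet. Both that facet and $F$ belong to $w$. By condition 3, $\partial w$ is therefore neither $0$ nor $\partial F$. By $(\ast)$, some $\rho\in\partial w$ has a vertex $x\notin F$.

Since $\partial w=\partial z+\partial y$, we have $x\in R'$ and $\pi\partial w=0$. The latter leaves two possibilities. Either $\rho$ contains both $u$ and $v$, or $\rho$ cancels against a second member of $\partial w$, obtained from $\rho$ by exchanging $u$ and $v$. Members of $\partial w$ are cliques, so in both cases $x$ is adjacent to $u$ and to $v$. ∎

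*Proof of (ii).* Call a nonempty set $C\subseteq V\setminus R$ a *cluster* if $G[C]$ is connected. Let $N(C)$ be the set of vertices outside $C$ with a neighbour in $C$. By linearity of expectation,
$$\varphi(G,R)=\sum_{\text{clusters }C}p^{|C|}q^{|N(C)|}.\tag{3}$$

Let $z_C$ be the family of facets meeting $C$. A $(d-1)$-set that meets $C$ lies in an even number of facets, all of them in $z_C$. So the vertices of $\partial z_C$ lie in $N(C)$. Also $\partial z_C\neq0$, by conditions 1 and 3. By $(\ast)$ we get $|N(C)|\ge d$.

Call $C$ *tight* if $|N(C)|=d$. Dividing (3) by $q^d$ and letting $q\to0$ shows:

$(\ast\ast)$ *If equality holds in (i) for all $p$, there are exactly $m$ tight clusters.*

We again use induction on $m$, and may assume $m>0$. Choose an inclusion-minimal tight cluster $C$ and put $T=N(C)$. By $(\ast)$, $\partial z_C=\partial T$. Hence $T$ is a clique, since $d\geq3$, and $T\notin z$, by condition 3.

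Put $z'=(z\setminus z_C)\cup\{T\}$. Replacing $T$ by $z_C$ turns each nonempty subfamily of $z'$ into a nonempty subfamily of $z$ with the same boundary. So $(G-C,R,z')$ is admissible. By Lemma 1(a) and part (i),
$$m\,pq^d=\varphi(G,R)\le\varphi(G-C,R)+\varphi(G,V\setminus C)\le(m-|C|)\,pq^d+|C|\,pq^d.$$
Thus both $(G-C,R,z')$ and $(G,V\setminus C,z)$ attain equality for all $p$.

By $(\ast\ast)$ for the second triple, $C$ contains exactly $|C|$ tight clusters. Minimality forces $C$ to be a single vertex $x$. By $(\ast)$, $z_C+T=\partial(T\cup\{x\})$, so $z$ is obtained from $z'$ by stacking on $T$. Now apply the induction hypothesis to the first triple. ∎

## 3. Proof of Theorem A

**Step 1: the Morse inequality.** Order the vertices of $\Delta$ linearly. Let $G_v$ be the graph of $\operatorname{lk}(v)$, and let $G_v^-$ be its subgraph induced on the vertices preceding $v$. Let $c_v$ be the number of components of $G_v^-$ that contain no vertex $u$ with $uv\in\partial\Delta$. We claim that
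$$b_1-b_0\le\sum_v c_v-f_0.\tag{4}$$

Let $C_i$ be the chain groups of $(\Delta,\partial\Delta)$ over $\mathbb F$. The boundary map $C_1/\partial C_2\to C_0$ has kernel $H_1$ and cokernel $H_0$. Hence $b_1-b_0=\dim(C_1/\partial C_2)-f_0$.

For each $v$, choose one edge from $v$ to each component counted by $c_v$. We show by induction on $v$ that every edge $uv$ with $u<v$ lies in the span of the chosen edges in $C_1/\partial C_2$. If $u$ and $u'$ are adjacent in $G_v^-$, the triangle $uu'v$ gives $[u,v]-[u',v]=[u,u']$, which lies in the span by induction. Walking inside a component of $G_v^-$ thus reduces $[u,v]$ to a chosen edge or to a boundary edge, and boundary edges are zero. This proves (4).

**Step 2: cycles in links.** Each link $L=\operatorname{lk}(v)$ is pure and connected, and all its own links of positive dimension are connected. So any two facets of $L$ are joined by a sequence of facets in which consecutive ones share a ridge of $L$. Indeed, by induction on dimension this holds among the facets through any one vertex, and $L$ is connected.

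Each ridge of $L$ lies in at most two facets. Consequently, *a nonempty family of facets of $L$ with zero boundary modulo $2$ contains every facet of $L$.*

**Step 3: a random order.** Give the vertices independent uniform labels in $[0,1]$, and order them by label. Given that $v$ has label $p$, each vertex of $G_v$ precedes $v$ independently with probability $p$. Let $e_v$ be the number of interior edges at $v$, and note that
$$\kappa:=\int_0^1pq^d\,dp=\frac1{(d+1)(d+2)},\qquad\int_0^1q^d\,dp=(d+2)\kappa.$$

Suppose $v$ is a boundary vertex. Let $z$ consist of all facets of $\operatorname{lk}(v)$, and let $R=\{u:uv\in\partial\Delta\}$. The members of $\partial z$ correspond to the boundary ridges of $\Delta$ through $v$. So $\partial z\ne0$ and its members lie in $R$. By Step 2, $(G_v,R,z)$ is admissible, and it has $e_v$ non-roots. Proposition 2(i) gives
$$\mathbb E\,c_v=\int_0^1\varphi(G_v,R)\,dp\le\kappa e_v.\tag{5}$$

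Suppose $v$ is an interior vertex. Let $R$ be one facet of $\operatorname{lk}(v)$, and let $z$ consist of all the others, so that $\partial z=\partial R$. By Step 2, $(G_v,R,z)$ is admissible, and it has $e_v-d$ non-roots. Here $c_v$ counts all components of $G_v^-$. Since $R$ is a clique, exactly one component meets $R$, unless no vertex of $R$ precedes $v$. Hence
$$\mathbb E\,c_v-1=\int_0^1\bigl(\varphi(G_v,R)-q^d\bigr)\,dp\le\kappa\bigl(e_v-2(d+1)\bigr).\tag{6}$$

Sum (5) and (6) over all vertices, using $\sum_v e_v=2f_1$. With (4) this gives
$$b_1-b_0\ \le\ \sum_v\mathbb E\,c_v-f_0\ \le\ \frac{f_1-(d+1)f_0}{\binom{d+2}{2}}.\tag{7}$$
By (1), this is the inequality of Theorem A.

**Step 4: equality.** Equality in the theorem forces equality in every instance of (5) and (6). Since $\varphi$ is a polynomial in $p$, equality then holds in Proposition 2(i) for all $p$. So Proposition 2(ii) applies at every vertex $v$.

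If $v$ is interior, the initial chain must be the single facet $R$. After the first stacking, this chain together with the omitted facet $R$ is the boundary of a simplex. The remaining stackings show that $\operatorname{lk}(v)$ is a stacked sphere.

If $v$ is a boundary vertex, the initial chain generates the required complex $B_v$. A stacking does not change the homeomorphism type of the link of any surviving face, including the empty face. The faces it creates have spheres as links. When $\Delta$ is a homology manifold, $\operatorname{lk}(v)$ is a homology ball with boundary $\operatorname{lk}_{\partial\Delta}(v)$. Therefore $B_v$ is a homology ball with that same boundary, and it has no interior vertices. ∎

**Remark.** The middle term of (7) is the number $\mu_1-\mu_0$ of [MN]. So we have also proved the stronger inequality of [MN, Theorem 7.3], and Step 4 used only equality in that inequality. Conversely, a stacking joins a new vertex to a $d$-clique, which raises the expected number of components, or of free components, by exactly $pq^d$. The link conditions of Theorem A therefore characterize equality in the second inequality of (7). This recovers [MN, Corollary 7.5].

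## 4. Proof of Theorem B

Here $\mathbb F$ is infinite, as in the definition of the weak Lefschetz property in [MN]. We prove Theorem B as stated. Its refinement by $\mu$-numbers [MN, Theorem 6.5] is neither used nor reproved.

In a *homology $d$-manifold*, the link of each nonempty face $\sigma$ has the $\mathbb F$-homology of a sphere or ball of dimension $d-|\sigma|$. The faces of the second kind, if there are any, generate the boundary, and are required to be the nonempty faces of a closed homology $(d-1)$-manifold. A *homology sphere* is a closed homology manifold with the homology of a sphere of its dimension. A *homology ball* is an acyclic homology manifold whose boundary is a homology sphere. A homology $(d-1)$-sphere is *$(r-1)$-stacked* if it bounds a homology $d$-ball with no interior faces of dimension at most $d-r$.

Write $\mathbb F[L]=S/I_L$ for the face ring of $L$, where $S$ is a polynomial ring, and put $\mathbb F[L,L']=I_{L'}/I_L$. A homology ball or sphere $L$ of dimension $d-1$ has the *weak Lefschetz property* if the following holds for generic linear forms $\theta_1,\dots,\theta_{d+1}$: on $A=\mathbb F[L]/(\theta_1,\dots,\theta_d)$, the map $\theta_{d+1}:A_j\to A_{j+1}$ is onto for all $j\ge\lfloor d/2\rfloor$.

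Besides basic homological algebra, we use two textbook facts ([S, Chapter II], [BH, Chapters 3 and 5]).

**(F1)** If $L$ is a homology ball or sphere of dimension $k-1$, then $\mathbb F[L]$ is Cohen–Macaulay with multigraded canonical module $\mathbb F[L,\partial L]$. In particular, this module is Cohen–Macaulay. Modulo a linear system of parameters, its degree $j$ part is dual to the degree $k-j$ part of the ring, compatibly with multiplication.

**(F2)** (Reisner, Hochster.) Suppose $\dim B=d$ and $\mathbb F[B]$ is Cohen–Macaulay. For $\sigma\in B$, the reduced homology of $\operatorname{lk}_B\sigma$ vanishes outside degree $d-|\sigma|$. Its dimension in that degree equals the dimension of the canonical module of $\mathbb F[B]$ in the squarefree multidegree $\sigma$.

### 4.1 The inequality

Fix $d+2$ generic linear forms $\Theta$. For a nonnegatively graded module $N$, let $K(N)$ be the degree $r$ part of its Koszul complex on $\Theta$, indexed as
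$$K^i(N)=\textstyle\bigwedge^{r-i}\mathbb F^{d+2}\otimes N_i\qquad(0\le i\le r).$$
Thus $H^rK(N)=(N/\Theta N)_r$.

For $\sigma\in\Delta$, put $M^\sigma=\mathbb F[\operatorname{st}_\Delta\sigma,\operatorname{st}_{\partial\Delta}\sigma]$, where the star of a non-face is void. A basis of $M^\sigma$ consists of the monomials whose support $\tau$ is such that $\sigma\cup\tau$ is an interior face. Put $M=M^\emptyset=\mathbb F[\Delta,\partial\Delta]$. Its Hilbert series is $\sum h_it^i/(1-t)^{d+1}$, so taking the Euler characteristic of $K(M)$ gives
$$g_r=\sum_{i=0}^r(-1)^{r-i}\dim H^iK(M).\tag{8}$$

*Local vanishing.* We claim that
$$H^iK(M^\sigma)=0\quad\text{whenever }\sigma\ne\emptyset\text{ and }i+|\sigma|\le r.\tag{9}$$
For $\sigma\ne\emptyset$ we have $M^\sigma=\mathbb F[x_v:v\in\sigma]\otimes\mathbb F[\operatorname{lk}\sigma,\partial\operatorname{lk}\sigma]$. By (F1) this module is Cohen–Macaulay of dimension $d+1$. So $d+1$ of the forms are a regular sequence on it, and $H^iK(M^\sigma)=0$ for $i\le r-2$.

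The remaining case is $\sigma=\{v\}$ and $i=r-1$. Let $L=\operatorname{lk}(v)$. Row operations turn $\Theta$ into
$$x_v-\ell,\ \theta_1,\ \dots,\ \theta_{d+1},\tag{10}$$
where $\ell$ and the $\theta_j$ are generic forms not involving $x_v$. The first $d+1$ of these are regular on $M^v$, with quotient $N=\mathbb F[L,\partial L]/(\theta_1,\dots,\theta_d)\mathbb F[L,\partial L]$. Hence $H^{r-1}K(M^v)$ is the kernel of $\theta_{d+1}:N_{r-1}\to N_r$. By (F1), this map is dual to $\theta_{d+1}:A_{d-r}\to A_{d-r+1}$, which is onto because $d-r\ge\lfloor d/2\rfloor$. This proves (9).

*The double complex.* For $k\ge0$, set
$$D^{k,i}=\bigoplus_{\sigma\in\Delta,\ |\sigma|=k}K^i(M^\sigma).$$
One differential is the Koszul differential. The other is the sum of the restriction maps $M^\sigma\to M^{\sigma\cup\{v\}}$, with the signs of the simplicial coboundary. Let $D$ be the total complex.

Fix $i$. Apart from the factor $\bigwedge^{r-i}\mathbb F^{d+2}$, the complex $D^{\bullet,i}$ is a direct sum over monomials of degree $i$. A monomial with support $\tau\in\Delta$ contributes the reduced cochain complex of $(\operatorname{st}_\Delta\tau,\operatorname{st}_{\partial\Delta}\tau)$. For $\tau\ne\emptyset$ this is acyclic, since each star is a cone or void. So only $i=0$ contributes, and
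$$\dim H^j(D)=\tbinom{d+2}{r}\,\tilde b_{j-1}.\tag{11}$$

The terms with $k\ge1$ form a subcomplex of $D$ with quotient $K(M)$. By (9), this subcomplex has no cohomology in degrees at most $r$. Hence $H^j(D)\to H^jK(M)$ is bijective for $j<r$ and injective for $j=r$. Since $\tilde b_{-1}=0$, equations (8) and (11) give
$$g_r-\binom{d+2}{r}\sum_{j=1}^r(-1)^{r-j}\tilde b_{j-1}=\dim\operatorname{coker}\bigl(H^r(D)\to(M/\Theta M)_r\bigr)\ \ge\ 0.\tag{12}$$

### 4.2 Equality

Suppose the cokernel in (12) is zero. Then every class in $(M/\Theta M)_r$ is represented by the $D^{0,r}$ component of a cocycle of $D$. The cocycle condition makes the restriction of that component to each $M^v$ a Koszul boundary. So $M_r$ maps to zero in $Q=M^v/\Theta M^v$.

Let $v$ be an interior vertex with link $L$. Every face containing $v$ is interior, so the image of $M$ in $M^v$ contains $x_vM^v$. In the notation of (10), $Q=\mathbb F[L]/(\theta_1,\dots,\theta_{d+1})$, and $x_v$ acts on $Q$ as $\ell$. Therefore $\ell\,Q_{r-1}=0$.

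This holds for every generic $\Theta$, so we may fix the $\theta_j$ and vary $\ell$ in a dense open set. Such forms $\ell$ span all linear forms, and hence $Q_r=0$. The following lemma now completes the proof of Theorem B.

**Lemma 3.** *Let $L$ be a homology $(d-1)$-sphere, let $S$ be the polynomial ring on its vertices, and let $1\le r\le d/2$. Suppose that $\theta=(\theta_1,\dots,\theta_{d+1})$ are linearly independent linear forms with $(\mathbb F[L]/\theta\,\mathbb F[L])_r=0$. Then $L$ is $(r-1)$-stacked.*

This is essentially the theorem of Murai and Nevo [MNe, Theorem 1.3], which [MN] quotes at this point. It is stated there in characteristic zero, so we include a proof valid in every characteristic. The final use of canonical modules follows [MNe].

*Proof.* Over $P=\mathbb F[\theta_1,\dots,\theta_{d+1}]$, the module $\mathbb F[L]$ is finitely generated in degrees at most $r-1$ and has depth $d$. Take its minimal free resolution and apply $(-)^*=\operatorname{Hom}_P(-,P(-d-1))$. By (F1), $\mathbb F[L]$ is its own canonical module, so we obtain two minimal free resolutions
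$$0\to X\to Y\to\mathbb F[L]\to0,\qquad 0\to Y^*\to X^*\to\mathbb F[L]\to0.\tag{13}$$
Thus $Y$ and $X^*$ have the same rank and are generated in degrees at most $r-1$. It follows that $X$ is generated in degrees at least $d-r+2\ge r+2$.

Consequently, a $P$-linear map $Y\to X$ of degree $1$ or $2$ is zero. So multiplication by each linear form of $S$ lifts uniquely to a $P$-linear endomorphism of $Y$ of degree $1$, and these lifts commute. This makes $Y$ an $S$-module, extending its $P$-module structure. It is cyclic, because it agrees with $\mathbb F[L]$ in the degrees of its generators. Write $Y=S/J$. Then $J$ agrees with $I_L$ in degrees at most $d-r+1$.

Since $\theta$ is regular on $Y$, the module $J/\theta J$ is the kernel of $S/\theta S\to Y/\theta Y$. This ideal contains all forms of degree $r$, so it is generated in degrees at most $r$. By Nakayama's lemma, so is $J$. Hence $J$ is generated by squarefree monomials. We conclude that $Y=\mathbb F[B]$ and $X=\mathbb F[B,L]$, where $B\supseteq L$ is a Cohen–Macaulay $d$-complex with the same faces as $L$ in dimensions at most $d-r$.

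By local duality, the second sequence in (13) is now a sequence of multigraded $S$-modules, and $Y^*$ is the canonical module of $\mathbb F[B]$. Minimality gives $Y^*\subseteq\theta X^*$, so $X^*$ is generated over $S$ by one element of degree $0$. It is annihilated by $J$, so it is a quotient of $Y$. Both are free $P$-modules of the same rank, and therefore $X^*\cong\mathbb F[B]$.

It follows from (13) that $Y^*$ has dimension $1$ in each squarefree multidegree $\sigma\in B\setminus L$, and dimension $0$ for $\sigma\in L$. By (F2), $B$ is a homology ball with boundary $L$. ∎
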